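\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sigp}{\Sigma_{\mathrm{p}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title[Non-ergodic systems with discrete spectrum]{A short proof of the isomorphism theorem for non-ergodic systems with discrete spectrum}
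\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edeko showed that measure-preserving systems with discrete spectrum are classified by their point spectrum bundles, and that the same holds for topological systems with discrete spectrum that admit a continuous section. We give a short, self-contained proof of both theorems, without separability assumptions. The isomorphism onto a group rotation bundle is given by an explicit formula, and one averaging inequality identifies all eigenspaces involved. Enveloping semigroups, duality theorems for group bundles, disintegration of measures and the classical Halmos--von Neumann theorem are not needed.
\end{abstract}

\maketitle

The isomorphism problem of ergodic theory asks for invariants that determine a dynamical system. For ergodic systems with discrete spectrum it was settled by von Neumann \cite{vN} and by Halmos and von Neumann \cite{HvN}, whose answer has three parts:
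\begin{itemize}
\item Representation: such a system is a rotation on a compact abelian group.
\item Uniqueness: it is determined by its group of eigenvalues.
\item Realization: every subgroup of the circle $\T$ is such a group of eigenvalues.
\end{itemize}

Without ergodicity the eigenvalues no longer suffice. This case was studied by Choksi \cite{Cho} and solved by Kwiatkowski \cite{Kwi} through the ergodic decomposition. Edeko \cite[Section 4]{Ede} obtained all three parts on arbitrary probability spaces, with a bundle of subgroups of $\T$ as the invariant, and deduced them from a parallel theorem in topological dynamics. His proof establishes minimality of the fibers through a characterization of mean ergodicity, applies the classical theorem to each fiber, and assembles the resulting Ellis groups into a compact bundle. It then develops a biduality theorem for group bundles. The passage to measures uses Gleason's theorem \cite{Gle} and disintegration.

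More recent work concerns \emph{relative} discrete spectrum, a wider setting that we do not treat. Aaronson, Danilenko, Ku{\l}aga-Przymus and Lema\'nczyk prove an isomorphism theorem for automorphisms whose ergodic components have discrete spectrum \cite[Theorem 5.22]{ADKL}; see also \cite[Theorem 4.15]{UM}, where the classical theorem is again an ingredient. Anglewitz, Hermle and Kreidler \cite[Theorem 4.50]{AHK} prove a topological theorem for actions of group bundles. Their tools include sheaves, uniform enveloping semigroup bundles, and a duality between \'etale and proper group bundles.

The aim of this note is to prove Edeko's two theorems directly. Let $q\colon K\to L$ be the maximal trivial factor of a topological system and let $s$ be a continuous section of $q$. If $f$ is an eigenfunction for $\lambda$ with $f(x)\neq 0$, then
\[
\chi_x(\lambda)=\frac{f(x)}{f(s(q(x)))}
\]
does not depend on $f$, and $x\mapsto(q(x),\chi_x)$ is the required isomorphism. Its target is built from the invariant alone, so representation and uniqueness come together and there is no bidual to identify. For realization one has to find the eigenspaces of the target in three spaces: the continuous functions on the bundle, those on a fiber, and $\rL^1$. Lemma~\ref{lem:avg} does all three. Beyond elementary topology and measure theory, we use only the theorems of Gelfand--Naimark, Riesz, Stone--Weierstrass, Banach--Alaoglu and Krein--Milman, and the extension of characters from a subgroup.

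Several ideas are borrowed. The statements, the invariant and the fiberwise dual as a model are Edeko's. So is the plan of passing to a topological model with a section, for which \cite{HM} was his inspiration, and of realizing a bundle by showing that bounded eigenfunctions are continuous. Normalizing eigenfunctions at a base point is a classical device for minimal systems (cf.\ \cite[Section 5.5]{Wal}), and the averaging in Lemma~\ref{lem:avg} is standard. Lemma~\ref{lem:retract}, which replaces Gleason's theorem, is the extreme point argument of A.~and C.~Ionescu Tulcea and Phelps \cite{Phe}; see also Lloyd \cite{Llo}. Our contribution is to show that these elementary devices suffice. One term in the measure-preserving theorem, ``continuous bundle'', must be taken in the sense in which it is proved and used in \cite{Ede}; Remark~\ref{rem:usc} explains why.

Section~\ref{sec:prelim} contains the notation and two averaging lemmas. Section~\ref{sec:bundles} provides sections and constructs the model bundle. The representation is proved in Section~\ref{sec:rep}, and the two main results, Theorems~\ref{thm:top} and~\ref{thm:meas}, follow in Section~\ref{sec:main}.

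\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Compact spaces are Hausdorff. Measures on them are regular Borel probability measures, a class that is preserved by continuous images. A \emph{topological system} $(K,\phi)$ is a continuous self-map of a compact space. A \emph{measure-preserving system} $(\X,\phi)$ is a measure-preserving self-map of an arbitrary probability space $\X=(X,\mathcal{B},\mu_X)$. In both cases $T_\phi f=f\circ\phi$ is the Koopman operator and $\fix(T_\phi)$ is its fixed space. Two measure-preserving systems are \emph{Markov-isomorphic} if a linear bijection between their $\rL^1$-spaces intertwines the Koopman operators and preserves $\one$, integrals and moduli.

\subsection{Operators with discrete spectrum}
A contraction $T$ on a complex Banach space has \emph{discrete spectrum} if the eigenspaces $\ker(\lambda-T)$, $\lambda\in\T$, have dense sum.

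\begin{lemma}\label{lem:avg}
Let $T$ be a contraction and let $M_\lambda\subset\ker(\lambda-T)$, $\lambda\in\T$, be closed subspaces with dense sum. Then $M_\lambda=\ker(\lambda-T)$ for all $\lambda\in\T$.
\end{lemma}

\begin{proof}
The contractions $A_n=\frac1n\sum_{k=0}^{n-1}(\overline{\lambda}T)^k$ fix $\ker(\lambda-T)$ pointwise and tend to $0$ on $M_\kappa$ for $\kappa\neq\lambda$. So if $Tf=\lambda f$ and $g=\sum_\kappa g_\kappa$ is a finite sum with $g_\kappa\in M_\kappa$, then
\[
\|f-g_\lambda\|=\lim_{n\to\infty}\|A_n(f-g)\|\leq\|f-g\|.
\]
The right-hand side can be made arbitrarily small, so $f\in M_\lambda$.
\end{proof}

\subsection{Systems with discrete spectrum}
A system has \emph{discrete spectrum} if its Koopman operator does, on $\rC(K)$ or on $\rL^1(\X)$ respectively. For a topological system, the Gelfand--Naimark theorem gives a continuous surjection $q\colon K\to L$ onto a compact space, unique up to a homeomorphism of $L$, with
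\[
\fix(T_\phi)=\{h\circ q\mid h\in\rC(L)\}.
\]
This is the \emph{maximal trivial factor}. Its fibers $K_l=q^{-1}(l)$ are $\phi$-invariant, and we write $\phi_l=\phi|_{K_l}$.

\begin{lemma}\label{lem:measure}
If $(K,\phi)$ has discrete spectrum, then for each measure $\nu$ on $L$ there is exactly one invariant measure $\mu$ on $K$ with $q_*\mu=\nu$.
\end{lemma}

\begin{proof}
The means $A_nf=\frac1n\sum_{k=0}^{n-1}T_\phi^kf$ converge uniformly for eigenfunctions, hence for all $f\in\rC(K)$. The limit is invariant, so it equals $(Pf)\circ q$ for some $Pf\in\rC(L)$. The operator $P$ is positive, $PT_\phi=P$, and $P(h\circ q)=h$. Thus $\int f\dd\mu:=\int Pf\dd\nu$ defines a measure as required. Any such measure satisfies $\int f\dd\mu=\int A_nf\dd\mu\to\int Pf\dd\nu$.
\end{proof}

\section{Bundles of dynamical systems}\label{sec:bundles}

\subsection{Sections}
A \emph{section} of a continuous surjection $q\colon K\to L$ of compact spaces is a map $s\colon L\to K$ with $q\circ s=\mathrm{id}_L$. By Gelfand duality, continuous sections correspond to unital $*$-homomorphisms $\rC(K)\to\rC(L)$ that are left inverse to $h\mapsto h\circ q$. For measure-preserving systems, they will come from the next lemma.

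\begin{lemma}\label{lem:retract}
Let $\X$ be a probability space, $\mathcal{I}$ a sub-$\sigma$-algebra and $\cF=\rL^\infty(X,\mathcal{I},\mu_X)$. There is a $*$-homomorphism $R\colon\rL^\infty(\X)\to\cF$ which is the identity on $\cF$.
\end{lemma}

\begin{proof}
Consider the convex set of positive $\cF$-linear maps $R\colon\rL^\infty(\X)\to\cF$ with $R\one=\one$. It contains the conditional expectation. Its members are contractions, and the defining conditions are closed under pointwise weak$^*$ convergence, so the set is compact in that topology. By the Krein--Milman theorem it has an extreme point $R$. For $0\leq g\leq\one$ the maps
\[
R_+f=R(fg)+(\one-Rg)\,Rf,\qquad R_-f=R(f(\one-g))+Rg\,Rf
\]
belong to the set and have midpoint $R$. Hence $R_+=R$, that is, $R(fg)=Rf\,Rg$. Such $g$ span $\rL^\infty(\X)$, so the positive map $R$ is a $*$-homomorphism. Finally, $Rh=h\,R\one=h$ for $h\in\cF$.
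\end{proof}

\subsection{Group bundles}
We recall the objects of the classification from \cite{Ede}.

\begin{definition}
A \emph{compact group rotation bundle} consists of a continuous surjection $p\colon\cG\to L$ of compact spaces, a group structure on each fiber $\cG_l$, and a continuous section $\alpha$. Fiberwise multiplication, inversion and the unit section $l\mapsto 1_l$ are required to be continuous. The \emph{rotation} on $\cG$ is $\phi_\alpha(g)=\alpha(p(g))g$.
\end{definition}

\begin{definition}\label{def:sub}
For $\Sigma\subset\C\times L$, with $L$ compact, put
\[
\Sigma_l=\{\lambda\mid(\lambda,l)\in\Sigma\},\qquad U_\lambda=\{l\mid(\lambda,l)\in\Sigma\}.
\]
We call $\Sigma$ a \emph{subgroup bundle} if each $\Sigma_l$ is a subgroup of $\T$. It is \emph{lower-semicontinuous} if every $U_\lambda$ is open, and \emph{continuous} if every $U_\lambda$ is open and closed. An \emph{isomorphism} from $\Sigma$ to $\Sigma'\subset\C\times L'$ is a homeomorphism $\eta\colon L\to L'$ with $\Sigma'_{\eta(l)}=\Sigma_l$ for all $l$.

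The \emph{point spectrum bundle} of a topological system with maximal trivial factor $q\colon K\to L$ is
\[
\Sigp(K,\phi)=\{(\lambda,l)\mid \lambda\text{ is an eigenvalue of }T_{\phi_l}\text{ on }\rC(K_l)\}.
\]
\end{definition}

In \cite{Ede} the first factor of $\C\times L$ carries the discrete topology. Openness of all $U_\lambda$ then says exactly that the projection $\Sigma\to L$ is open, which is the usual meaning of lower semicontinuity. As a set of values of characters, $\T$ always has its ordinary topology below, and $\Hom$ denotes the group of all algebraic homomorphisms.

\begin{construction}\label{con:model}
For a lower-semicontinuous subgroup bundle $\Sigma$ over $L$, let
\[
\cG=\cG(\Sigma)=\{(l,\chi)\mid l\in L,\ \chi\in\Hom(\Sigma_l,\T)\},\qquad p(l,\chi)=l.
\]
Each fiber is an abelian group under pointwise multiplication. Let $\alpha(l)\in\cG_l$ be given by the inclusion $\Sigma_l\hookrightarrow\T$. For $\lambda\in\T$ put $e_\lambda(l,\chi)=\chi(\lambda)$ if $l\in U_\lambda$, and $e_\lambda(l,\chi)=0$ otherwise. Give $\cG$ the topology generated by the sets $p^{-1}(V)$ and $e_\lambda^{-1}(W)$, with $V\subset L$ and $W\subset\T$ open. Since the sets $U_\lambda$ are open, we have the following criterion.
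\begin{enumerate}
\item[($*$)] A map $\Psi$ into $\cG$ is continuous if and only if $p\circ\Psi$ is continuous and each $e_\lambda\circ\Psi$ is continuous on $(p\circ\Psi)^{-1}(U_\lambda)$.
\end{enumerate}
Finally, let
\[
M_\lambda=\{(h\circ p)\,e_\lambda\mid h\in\rC(L),\ h=0\text{ outside }U_\lambda\}.
\]
For any function $h$ that vanishes outside $U_\lambda$,
\begin{equation}\label{eq:mod}
|(h\circ p)\,e_\lambda|=|h|\circ p.
\end{equation}
The members of $M_\lambda$ are continuous on the open set $p^{-1}(U_\lambda)$ by definition of the topology, and at all other points by \eqref{eq:mod}. By \eqref{eq:mod} again, $M_\lambda$ is complete in the supremum norm.
\end{construction}

\begin{proposition}\label{prop:model}
Construction~\ref{con:model} yields a compact group rotation bundle with minimal fibers. The system $(\cG,\phi_\alpha)$ has discrete spectrum, with eigenspaces $M_\lambda$. Its maximal trivial factor is $p$, and its point spectrum bundle is $\Sigma$.
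\end{proposition}

\begin{proof}
Points in different fibers are separated by $p$, and points of one fiber $\cG_l$ by some $e_\lambda$ with $\lambda\in\Sigma_l$. So $\cG$ is Hausdorff. The set $\Hom(\T,\T)$ is closed in $\T^\T$, hence compact. The map
\[
L\times\Hom(\T,\T)\to\cG,\qquad(l,\chi)\mapsto(l,\chi|_{\Sigma_l})
\]
is continuous by ($*$). It is onto because homomorphisms into the divisible group $\T$ extend from subgroups. Thus $\cG$ is compact. Over $U_\lambda$ we have
\[
e_\lambda(gg')=e_\lambda(g)e_\lambda(g'),\quad e_\lambda(g^{-1})=\overline{e_\lambda(g)},\quad e_\lambda(1_l)=1,\quad e_\lambda(\alpha(l))=\lambda.
\]
Hence the group operations, the unit section and $\alpha$ are continuous by ($*$), and $e_\lambda\circ\phi_\alpha=\lambda e_\lambda$.

We have $\one\in M_1$, and $M_\lambda\overline{M_\kappa}\subset M_{\lambda\overline{\kappa}}$ because $U_\lambda\cap U_\kappa\subset U_{\lambda\overline{\kappa}}$; here the bar is complex conjugation. So $\sum_\lambda M_\lambda$ is a unital $*$-algebra. It separates points by Urysohn's lemma, and is therefore dense in $\rC(\cG)$. Thus the system has discrete spectrum, and by Lemma~\ref{lem:avg} its eigenspaces are the $M_\lambda$. For $\lambda=1$ this says that $p$ is the maximal trivial factor.

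Now fix $l\in L$. The spaces $\C e_\lambda|_{\cG_l}$ have dense sum in $\rC(\cG_l)$, again by the Stone--Weierstrass theorem. By Lemma~\ref{lem:avg} they are the eigenspaces for $\lambda\in\T$ of the rotation on $\cG_l$. Its Koopman operator is an isometry, so it has no eigenvalues outside $\T$. Hence the point spectrum is $\Sigma_l$, and invariant continuous functions on $\cG_l$ are constant.

The closure $H$ of $\{\alpha(l)^n\mid n\geq0\}$ is a closed subsemigroup of a compact group, hence a subgroup. Continuous functions on $\cG_l/H$ lift to invariant functions and so are constant. Therefore $H=\cG_l$, which means that the fiber is minimal.
\end{proof}

\section{Representation}\label{sec:rep}

We first identify a topological system with the model of its point spectrum bundle.

\begin{theorem}\label{thm:rep}
Let $(K,\phi)$ have discrete spectrum, and let $s$ be a continuous section of its maximal trivial factor $q\colon K\to L$. Then $\Sigp(K,\phi)$ is the lower-semicontinuous subgroup bundle $\Sigma$ given by
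\begin{equation}\label{eq:U}
U_\lambda=\{l\in L\mid f(s(l))\neq0\text{ for some }f\in\ker(\lambda-T_\phi)\},\qquad\lambda\in\T,
\end{equation}
and there is an isomorphism $\Phi\colon(K,\phi)\to(\cG(\Sigma),\phi_\alpha)$ with $p\circ\Phi=q$.
\end{theorem}

\begin{proof}
Write $E_\lambda=\ker(\lambda-T_\phi)$ and define $\Sigma\subset\T\times L$ by \eqref{eq:U}. The sets $U_\lambda$ are open, and each $\Sigma_l$ is a group since $\one\in E_1$ and $E_\lambda\overline{E_\kappa}\subset E_{\lambda\overline{\kappa}}$.

Put $r=s\circ q$. For $f,g\in E_\lambda$ the function $f\overline{g}$ is invariant, hence constant on the fibers of $q$. Thus
\begin{equation}\label{eq:key}
f(x)\overline{g(x)}=f(r(x))\overline{g(r(x))}\qquad(x\in K).
\end{equation}
Given $x\in K$ and $\lambda\in\Sigma_{q(x)}$, choose $f\in E_\lambda$ with $f(r(x))\neq0$ and set
\[
\chi_x(\lambda)=\frac{f(x)}{f(r(x))}.
\]
By \eqref{eq:key} with $g=f$, this number has modulus one. By \eqref{eq:key} in general, it does not depend on $f$. Multiplying eigenfunctions shows that $\chi_x$ is a homomorphism. So $\Phi(x)=(q(x),\chi_x)$ defines a map $K\to\cG(\Sigma)$.

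The map $\Phi$ is continuous by ($*$), because the same $f$ can be used on a neighborhood of $x$. It intertwines $\phi$ and $\phi_\alpha$, because $r\circ\phi=r$ gives $\chi_{\phi(x)}(\lambda)=\lambda\chi_x(\lambda)$. For all $f\in E_\lambda$ and $x\in K$ we have
\[
f(x)=f(s(q(x)))\,e_\lambda(\Phi(x)),
\]
where both sides vanish if $f(r(x))=0$. So $\Phi(x)$ determines the value of every eigenfunction at $x$. The eigenfunctions separate points, and hence $\Phi$ is injective. It is surjective because $\Phi(K_l)$ is a nonempty closed invariant subset of the minimal fiber $\cG_l$.

Thus $\Phi$ is an isomorphism that maps each $K_l$ onto $\cG_l$. Proposition~\ref{prop:model} now gives $\Sigp(K,\phi)=\Sigma$.
\end{proof}

\subsection{The measure-preserving case}
Let $(\X,\phi)$ have discrete spectrum, and let $\cA$ be the closed linear span in $\rL^\infty(\X)$ of the bounded eigenfunctions. This is a $T_\phi$-invariant unital $\rC^*$-algebra. It is dense in $\rL^1(\X)$: an eigenfunction $f$ has invariant modulus, so it is the limit of the bounded eigenfunctions $f\one_{\{|f|\leq n\}}$.

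The Gelfand--Naimark and Riesz theorems give a topological system $(K,\psi)$, an invariant measure $\mu$, and a $*$-isomorphism $\rC(K)\to\cA$ that intertwines the Koopman operators and preserves integrals. We call $(K,\mu;\psi)$ the \emph{Kronecker model} and identify $\rC(K)$ with $\cA$. The identification preserves moduli, so it is an $\rL^1$-isometry and extends to a Markov isomorphism.

The Kronecker model is determined, up to a measure-preserving isomorphism of topological systems, by the Markov isomorphism class of $(\X,\phi)$. Indeed, a Markov isomorphism restricts to a unital, modulus-preserving linear bijection of the $\rL^\infty$-spaces. Such a map is a $*$-isomorphism \cite[Theorem 7.23]{EFHN}, and it carries one algebra $\cA$ onto the other.

\begin{definition}[\cite{Ede}]
The \emph{point spectrum bundle} of $(\X,\phi)$ is the pair $(\Sigp(K,\psi),q_*\mu)$, where $q\colon K\to L$ is the maximal trivial factor of the Kronecker model. An \emph{isomorphism} of such pairs is an isomorphism $\eta$ as in Definition~\ref{def:sub} that preserves the measures.
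\end{definition}

\begin{proposition}\label{prop:kron}
The Kronecker model satisfies the hypotheses of Theorem~\ref{thm:rep}.
\end{proposition}

\begin{proof}
The system $(K,\psi)$ has discrete spectrum by the definition of $\cA$. The inclusion $\rC(L)\to\rC(K)$ corresponds to $\cF\subset\cA$, where $\cF$ is the $\rL^\infty$-space of the $\sigma$-algebra of sets that are invariant up to null sets. The restriction to $\cA$ of the map $R$ from Lemma~\ref{lem:retract} is a left inverse of this inclusion, and so gives a continuous section of $q$.
\end{proof}

\section{Realization and Uniqueness}\label{sec:main}

We can now deduce the two classification theorems of \cite[Section 4]{Ede}.

\begin{theorem}\label{thm:top}
Consider topological systems with discrete spectrum whose maximal trivial factor has a continuous section.
\begin{enumerate}[\upshape(a)]
\item \textup{(Representation)} Each such system is isomorphic to the rotation on a compact group rotation bundle with minimal fibers.
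\item \textup{(Uniqueness)} Two such systems are isomorphic exactly when they have isomorphic point spectrum bundles.
\item \textup{(Realization)} The point spectrum bundles of such systems are exactly the lower-semicontinuous subgroup bundles over compact spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (c) follow from Theorem~\ref{thm:rep} and Proposition~\ref{prop:model}; note that $\cG(\Sigma)$ has the continuous section $\alpha$.

An isomorphism of systems identifies their fixed spaces. It therefore induces a homeomorphism of the maximal trivial factors and conjugates corresponding fibers, so the point spectrum bundles are isomorphic. Conversely, let $\eta$ be an isomorphism between the point spectrum bundles $\Sigma$ of $(K,\phi)$ and $\Sigma'$ of $(K',\phi')$. Then $(l,\chi)\mapsto(\eta(l),\chi)$ is an isomorphism of the rotations on $\cG(\Sigma)$ and $\cG(\Sigma')$. By Theorem~\ref{thm:rep} it gives an isomorphism of systems
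\begin{equation}\label{eq:lift}
\Theta\colon K\to K'\quad\text{with}\quad q'\circ\Theta=\eta\circ q,
\end{equation}
which proves (b).
\end{proof}

For the second theorem, recall that in a hyperstonean space $L$ the closure of every open set is open, and that a measure $\nu$ on $L$ is \emph{normal} if nowhere dense sets are null. If $\nu$ is normal and has full support, then every element of $\rL^\infty(L,\nu)$ has a continuous representative. To see this, note that each Borel set differs by a meager set from an open set, hence also from an open and closed set. So the range of the isometry $\rC(L)\to\rL^\infty(L,\nu)$ contains all simple functions.

\begin{theorem}\label{thm:meas}
Consider measure-preserving systems with discrete spectrum on arbitrary probability spaces.
\begin{enumerate}[\upshape(a)]
\item \textup{(Representation)} Each such system is Markov-isomorphic to the rotation on a compact group rotation bundle with minimal fibers, equipped with an invariant measure.
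\item \textup{(Uniqueness)} Two such systems are Markov-isomorphic exactly when they have isomorphic point spectrum bundles.
\item \textup{(Realization)} Each such system has a continuous point spectrum bundle. Conversely, let $\nu$ be a normal measure of full support on a hyperstonean space $L$, and let $\Sigma$ be a continuous subgroup bundle over $L$. Then $(\Sigma,\nu)$ is the point spectrum bundle of such a system.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:kron} we may apply Theorem~\ref{thm:rep} to the Kronecker model $(K,\mu;\psi)$. Equip the resulting bundle with the measure $\Phi_*\mu$.

(b) Markov-isomorphic systems have isomorphic Kronecker models, hence isomorphic point spectrum bundles. Conversely, a measure-preserving isomorphism $\eta$ of the bundles lifts by \eqref{eq:lift} to a topological isomorphism $\Theta$ of the Kronecker models $(K,\mu;\psi)$ and $(K',\mu';\psi')$. The invariant measures $\Theta_*\mu$ and $\mu'$ have the same image under $q'$, so they agree by Lemma~\ref{lem:measure}. Thus $\Theta$ induces a Markov isomorphism.

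(c) Let $(\X,\phi)$ have discrete spectrum and fix $\lambda\in\T$. By Theorem~\ref{thm:rep} it remains to show that $U_\lambda$ is closed. Choose a maximal family $(f_n)$ of nonzero bounded $\lambda$-eigenfunctions with $f_mf_n=0$ for $m\neq n$. It is countable, possibly empty, since the measure is finite. Let
\[
u=\sum_n f_n/|f_n|,
\]
where the sum is taken almost everywhere and $0/0=0$. Then $u$ is bounded, $T_\phi u=\lambda u$ and $|u|^2=|u|$. If $f$ is any bounded $\lambda$-eigenfunction, then $(\one-|u|)f$ lies in the same eigenspace and is disjoint from every $f_n$. By maximality, $f=|u|f$. These identities hold in $\cA=\rC(K)$, so \eqref{eq:U} becomes $U_\lambda=\{l\mid|u(s(l))|=1\}$. This set is closed.

For the converse, let $\cG=\cG(\Sigma)$ and let $\mu$ be the invariant measure with $p_*\mu=\nu$ given by Proposition~\ref{prop:model} and Lemma~\ref{lem:measure}. The closed invariant set $\supp\mu$ projects onto $\supp\nu=L$. As the fibers are minimal, $\supp\mu=\cG$. So $\rC(\cG)$ embeds isometrically in $\rL^\infty(\cG,\mu)$. Consider the spaces
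\[
N_\lambda=\{(h\circ p)\,e_\lambda\mid h\in\rL^1(L,\nu),\ h=0\text{ outside }U_\lambda\}\subset\rL^1(\cG,\mu).
\]
They are closed by \eqref{eq:mod}, and $T_{\phi_\alpha}$ acts on $N_\lambda$ as multiplication by $\lambda$. Their sum is dense because $M_\lambda\subset N_\lambda$. Hence $(\cG,\mu;\phi_\alpha)$ has discrete spectrum, and by Lemma~\ref{lem:avg} its eigenspaces in $\rL^1$ are the $N_\lambda$.

If $(h\circ p)\,e_\lambda\in N_\lambda$ is essentially bounded, then so is $h$, by \eqref{eq:mod}. Choose a continuous representative of $h$ and multiply it by the continuous function $\one_{U_\lambda}$. This shows that the eigenspaces in $\rL^\infty$ are exactly the $M_\lambda$. Their closed span is $\rC(\cG)$, so $(\cG,\mu;\phi_\alpha)$ is its own Kronecker model. By Proposition~\ref{prop:model}, its point spectrum bundle is $(\Sigma,\nu)$.
\end{proof}

\begin{remark}\label{rem:usc}
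Continuity in Definition~\ref{def:sub} is the property that the proof in \cite{Ede} establishes and uses. The general definition of upper semicontinuity given there is formally stronger: every open set that contains a fiber must contain all nearby fibers. Applied to the complement of $\{\lambda\}\times L$, that condition shows that $U_\lambda$ is closed. So the converse in Theorem~\ref{thm:meas}(c) covers this reading as well.

The first assertion of (c), however, fails under the stronger reading. Let $\X$ be the disjoint union of the cyclic rotations on $\Z/n\Z$, with positive weights, where $n$ runs through the set $\mathbb{P}$ of primes. Then $L=\beta\mathbb{P}$. For $\lambda\neq1$, the set $U_\lambda$ is $\{n\}$ if $\lambda$ has prime order $n$, and is empty otherwise. The open set $\{1\}\times L$ thus contains the fiber over each point of $\beta\mathbb{P}\setminus\mathbb{P}$, but contains no fiber over the dense set $\mathbb{P}$.
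\end{remark}

\end{document}
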